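\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\rel}{rel}
\DeclareMathOperator{\bs}{bs}
\DeclareMathOperator{\DT}{DT}
\DeclareMathOperator{\Sens}{Sens}
\DeclareMathOperator{\exc}{exc}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}
\title{Relevant variables of Boolean functions with small block sensitivity or degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a Boolean function of block sensitivity \(b\) depends on
\[O(4^{b}/\sqrt{b})\]
variables. The proof applies Ellis's stability theorem for the edge-isoperimetric inequality to the sets on which the variables are pivotal.

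We also prove that a monotone Boolean function of degree \(d\) depends on
\[O(2^{d}/\sqrt{d})\]
variables, which implies a conjecture of Wellens on the decision tree depth of monotone functions. Wegener's monotone address function attains both bounds up to a constant factor.
\end{abstract}

\section{Introduction}
Our subject is Boolean functions \(f:\{0,1\}^{n} \to \{0,1\}\). When convenient, a point of \(\{0,1\}^{n}\) is regarded as a subset of \([n]=\{1,\ldots,n\}\), and \(f\) is {\em monotone} if \(x \subset y\) implies \(f(x) \leq f(y)\). A {\em subcube} is obtained by prescribing the values of some coordinates, called its {\em fixed} coordinates. If \(j\) is a fixed coordinate of a subcube \(P\), then \(P(j)\) denotes its prescribed value. We write \(\mu\) for the uniform probability measure on a cube of any dimension.

Let \(x^{B}\) be the point obtained from \(x\) by flipping the coordinates in \(B\), and let \(x^{i} = x^{\{i\}}\). The {\em pivotal set} and the {\em influence} of the coordinate \(i\) are
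\[S_{i} = S_{i}(f) = \{x:\ f(x) \neq f(x^{i})\},\qquad \beta_{i} = \beta_{i}(f) = \mu(S_{i}).\]
The coordinate \(i\) is {\em relevant} if \(S_{i} \neq \emptyset\), and \(\rel(f)\) is the number of relevant coordinates.

Put \(\Sens(x) = \{i:\ x \in S_{i}\}\). The {\em sensitivity} \(s(f)\) is the maximum of \(|\Sens(x)|\). A set \(B\) is a {\em sensitive block} at \(x\) if \(f(x^{B}) \neq f(x)\), and the {\em block sensitivity} \(\bs(f)\) is the largest number of pairwise disjoint sensitive blocks at a single point. The {\em certificate complexity} \(C(f)\) is the least \(k\) such that every point lies in a subcube with at most \(k\) fixed coordinates on which \(f\) is constant. The {\em degree} \(\deg(f)\) is that of the real multilinear polynomial representing \(f\), and \(\DT(f)\) is the least depth of a decision tree computing \(f\). One always has
\begin{equation}
\label{eq:measures}
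s(f) \leq \bs(f) \leq C(f),\qquad \deg(f) \leq \DT(f),
\end{equation}
and \(s(f) = \bs(f) = C(f)\) when \(f\) is monotone; see \cite{nisan,ns}.

How many coordinates can be relevant if one of these measures is small? The first answer was given in 1983.

\begin{theorem}[Simon \cite{simon}]
\label{thm:simon}
Every Boolean function satisfies \(\rel(f) \leq s(f)4^{s(f)-1}\). In particular,
\[\rel(f) \leq \bs(f)4^{\bs(f)-1}.\]
\end{theorem}

The reason is isoperimetric. For \(S \subset \{0,1\}^{n}\), let \(\partial S\) be the set of edges \(\{x,x^{j}\}\) with exactly one end in \(S\). The edge-isoperimetric inequality of Harper, Lindsey, Bernstein and Hart (see \cite{harper,hart}) gives
\begin{equation}
\label{eq:iso}
|\partial S| \geq |S|\log_{2}(1/\mu(S)).
\end{equation}
For \(x \in S\), let \(h_{S}(x)\) be the number of edges of \(\partial S\) at \(x\). If \(x \in S_{i}\), then
\begin{equation}
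\label{eq:exit}
x^{j} \notin S_{i} \quad \Longleftrightarrow \quad j \in \Sens(x) \,\Delta\, \Sens(x^{i}).
\end{equation}
Thus \(h_{S_{i}}(x) \leq 2s(f)-2\), and (\ref{eq:iso}) shows that each relevant coordinate has \(\beta_{i} \geq 4^{1-s(f)}\). Since \(\sum_{i}\beta_{i} \leq s(f)\), Theorem \ref{thm:simon} follows.

The standard example in the other direction is the {\em monotone address function} \(W_{k}\) of Wegener \cite{wegener}. Its input consists of an address \(x \in \{0,1\}^{k}\) and one data bit \(y_{u}\) for each \(u \subset [k]\) of size \(\lfloor k/2 \rfloor\), and
\[W_{k}(x,y) = \begin{cases} 0 & \text{if } |x| < \lfloor k/2 \rfloor,\\ y_{x} & \text{if } |x| = \lfloor k/2 \rfloor,\\ 1 & \text{if } |x| > \lfloor k/2 \rfloor.\end{cases}\]
This function is monotone, and can be computed by reading the address and at most one data bit. When \(k=2m\), its value is always certified by \(m+1\) address bits, or by \(m\) address bits and one data bit. Hence
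\begin{equation}
\label{eq:wegener}
\rel(W_{k}) = k+\binom{k}{\lfloor k/2 \rfloor} = \Theta\left(\frac{2^{k}}{\sqrt{k}}\right),\quad \DT(W_{k}) \leq k+1,\quad C(W_{2m}) \leq m+1.
\end{equation}
For functions of block sensitivity \(b\), this leaves a gap of order \(b^{3/2}\) below Theorem \ref{thm:simon}. Further functions of nearly minimal sensitivity were found by Pr\=usis and Vihrovs \cite{pv}.

For degree, Nisan and Szegedy \cite{ns} proved that \(\rel(f) \leq \deg(f)2^{\deg(f)-1}\). Chiarelli, Hatami and Saks \cite{chs} improved this to \(O(2^{\deg(f)})\), which is the right order for general Boolean functions. Wellens extended their method to other measures.

\begin{theorem}[Wellens \cite{wellens}]
\label{thm:wellens}
Every Boolean function satisfies \(\rel(f) \leq \tfrac{1}{2}4^{C(f)}\). If \(f\) is monotone, then
\[\rel(f) \leq \min\left\{1.325 \cdot 2^{\deg(f)},\ \tfrac{1}{2}4^{s(f)},\ \tfrac{1}{4}2^{\DT(f)}+2\right\}.\]
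\end{theorem}

Each of these four bounds exceeds the value for \(W_{k}\) by the square root of the measure concerned, and Wellens describes closing any one of the gaps as `a fundamental challenge'. He conjectures in particular that monotone functions satisfy \(\rel(f) = o(2^{\DT(f)})\). He also notes that his method gives nothing more for block sensitivity than for sensitivity. We know of no published bound in terms of \(\bs(f)\) alone whose order is smaller than that in Theorem \ref{thm:simon}.

There is closely related work on intersecting families. Call such a family {\em critical} if it ceases to be intersecting whenever a member is replaced by a proper subset. Using the set-pair inequality of Bollob\'as \cite{bollobas}, Tuza \cite{tuza} proved that a critical intersecting family of sets of size at most \(r\) covers \(O(\binom{2r}{r})\) points. By encoding certificates as sets of literals, one can deduce from this that \(\rel(f) = O(4^{C(f)}/\sqrt{C(f)})\), so we do not regard that bound, or its consequence for the sensitivity of monotone functions, as new. It does not give the right order for the degree or decision tree depth of monotone functions. Nor does it do so for block sensitivity, since \(C(f)\) can be of order \(\bs(f)^{2}\), by a construction of Gilmer, Saks and Srinivasan \cite{gss}.

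We show that Wegener's example has the right order in all these problems. Our first main result (Theorem \ref{thm:bs}) is that every non-constant Boolean function satisfies
\[\rel(f) = O\left(4^{\bs(f)}/\sqrt{\bs(f)}\right).\]
Our second (Theorem \ref{thm:degree}) is that every non-constant monotone Boolean function satisfies
\[\rel(f) = O\left(2^{\deg(f)}/\sqrt{\deg(f)}\right).\]
By (\ref{eq:measures}), these results close all four gaps left by Theorem \ref{thm:wellens}, and prove Wellens's conjecture on decision tree depth.

The first proof starts from the observation that if \(\beta_{i}\) is close to the lower bound in Simon's argument, then \(S_{i}\) comes close to equality in (\ref{eq:iso}). Define the {\em excess} of a non-empty set \(S\) by
\[\exc(S) = \frac{|\partial S|}{|S|} - \log_{2}\frac{1}{\mu(S)} \geq 0.\]
We take two things from Ellis \cite{ellis}. One is the idea of following the excess as one passes to sections of a set. The other is the theorem that he proved in this way.

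\begin{theorem}[Ellis \cite{ellis}]
\label{thm:ellis}
For some absolute constant \(c_{0}>0\), the following is true in every dimension. If \(0<\epsilon \leq c_{0}\) and \(\exc(S) \leq \epsilon\), then some subcube \(C\) has \(|S \Delta C| \leq 3\epsilon|S|\).
\end{theorem}

(See \cite{ekl,kl} for later stability theorems, and \cite{av} for a gap theorem connected with Simon's argument.) A random restriction will make the excess of a typical pivotal set small enough for Theorem \ref{thm:ellis} to apply. The same restriction destroys the remaining sensitive blocks, so that the sensitive coordinates at a typical point form a certificate. These certificates almost form a set-pair system, and an inequality of Bollob\'as type then supplies the square root. The second proof also turns the edge-boundary of the pivotal sets into an inequality of this type, but there (\ref{eq:iso}) is enough.

\section{Main results}
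We begin with two lemmas on the excess. For \(x \in S \subset \{0,1\}^{n}\) and \(J \subset [n]\), let \(S(x,J) \subset \{0,1\}^{J}\) be the section of \(S\) obtained by fixing the coordinates outside \(J\) to their values in \(x\). Ellis showed that passing to a section does not increase the excess on average. The standard entropy proof of (\ref{eq:iso}) shows that disjoint sets of coordinates must in fact share the excess between them; related entropy arguments appear in \cite{kl}.

\begin{lemma}
\label{lemma:sections}
Let \(J_{1},\ldots,J_{M} \subset [n]\) be pairwise disjoint, and let \(x\) be a uniformly random point of a non-empty set \(S \subset \{0,1\}^{n}\). Then
\[\sum_{r=1}^{M} \E \exc(S(x,J_{r})) \leq \exc(S).\]
\end{lemma}
\begin{proof}
As the excess is non-negative, we may add a further set and assume that the \(J_{r}\) partition \([n]\). Let \(d_{J}(x)\) be the number of \(j \in J\) with \(x^{j} \in S\), and let \(H\) denote entropy in bits. From the definition,
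\begin{align*}
\exc(S) &= H(x) - \E d_{[n]}(x),\\
\E \exc(S(x,J)) &= H(x_{J} \mid x_{[n] \setminus J}) - \E d_{J}(x).
\end{align*}
We have \(\sum_{r} d_{J_{r}}(x) = d_{[n]}(x)\). Also, by the chain rule,
\[\sum_{r} H(x_{J_{r}} \mid x_{[n] \setminus J_{r}}) \leq \sum_{r} H(x_{J_{r}} \mid x_{J_{1} \cup \ldots \cup J_{r-1}}) = H(x).\qedhere\]
\end{proof}

From now on, fix \(\epsilon = \min\{c_{0},1/100\}\). The next lemma is a pointwise form of Theorem \ref{thm:ellis}. Its proof uses the edge count by which Ellis passes from rough to precise stability.

\begin{lemma}
\label{lemma:pointwise}
If \(\exc(S) \leq \epsilon\), then all but at most \(12\epsilon|S|\) points \(x \in S\) satisfy
\begin{equation}
\label{eq:typical}
\mu(S) \leq \tfrac{6}{5}\,2^{-h_{S}(x)}.
\end{equation}
\end{lemma}
\begin{proof}
Let \(C\) be the subcube given by Theorem \ref{thm:ellis}, let \(N\) be its number of fixed coordinates, and put \(D = S \setminus C\). Since \(|C| \leq (1+3\epsilon)|S|\),
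\[|\partial S| \leq (N+\log_{2}(1+3\epsilon)+\epsilon)|S| \leq (N+6\epsilon)|S|.\]
At most \(|D|\) edges join \(D\) to \(C\). Hence at least \(N|S \cap C|-|D|\) edges of \(\partial S\) go from \(S \cap C\) to the complement of \(C\). Moreover, at least \(|\partial D|-|D|\) edges of \(\partial S\) have an end in \(D\). As \(|D| \leq |C|/2\), inequality (\ref{eq:iso}) gives \(|\partial D|-|D| \geq N|D|\).

These two classes of edges are disjoint, so at most \(6\epsilon|S|+|D| \leq 9\epsilon|S|\) edges of \(\partial S\) lie inside \(C\). A point \(x \in S\) with \(h_{S}(x)>N\) is either in \(D\) or on one of these edges, so there are at most \(12\epsilon|S|\) such points. Every other point of \(S\) has
\[2^{-h_{S}(x)} \geq \mu(C) \geq (1-3\epsilon)\mu(S) \geq \tfrac{5}{6}\mu(S).\qedhere\]
\end{proof}

We next study coordinates which behave like the data bits of \(W_{k}\). Let \(g\) be a Boolean function. A {\em frame} for the coordinate \(i\) is a pair of subcubes \((P_{i},Q_{i})\) such that
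\begin{enumerate}
\item \(g=1\) on \(P_{i}\) and \(g=0\) on \(Q_{i}\);
\item the sets of fixed coordinates of \(P_{i}\) and \(Q_{i}\) are \(A_{i} \cup \{i\}\) and \(B_{i} \cup \{i\}\) respectively, where \(A_{i}\), \(B_{i}\) and \(\{i\}\) are pairwise disjoint.
\end{enumerate}
Since \(P_{i} \cap Q_{i} = \emptyset\), we must have \(P_{i}(i) \neq Q_{i}(i)\). Let \(R_{i}\) be the subcube with fixed coordinates \(A_{i} \cup B_{i}\) which agrees with \(P_{i}\) on \(A_{i}\) and with \(Q_{i}\) on \(B_{i}\). Then \(R_{i} \subset S_{i}(g)\). We call the frame {\em tight} if
\[|S_{i}(g) \setminus R_{i}| \leq \tfrac{1}{5}|R_{i}|.\]

Many tight frames may have the same \(Q_{i}\), as happens for an OR of several variables, or the same \(P_{i}\), as happens for an AND. However, no tight frame can share both of its subcubes.

\begin{lemma}
\label{lemma:sharing}
Suppose that tight frames have been chosen for the coordinates in a set \(V\). Then for each \(i \in V\), either
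\begin{enumerate}
\item \(Q_{i} \neq Q_{j}\) for all \(j \in V \setminus \{i\}\), or
\item \(P_{i} \neq P_{j}\) for all \(j \in V \setminus \{i\}\).
\end{enumerate}
\end{lemma}
\begin{proof}
Write \(S_{i} = S_{i}(g)\). Let \(X_{i} = R_{i} \cap P_{i}\) and \(Y_{i} = R_{i} \cap Q_{i}\) be the halves of \(R_{i}\) on which \(g\) equals \(1\) and \(0\). We claim that for \(i,j \in V\),
\begin{equation}
\label{eq:rigid}
j \in B_{i},\ |R_{j}| \leq |R_{i}| \quad \Longrightarrow \quad Y_{j} = Y_{i}.
\end{equation}
Indeed, for \(y \in Y_{i}\), the point \(y^{\{i,j\}}\) lies in \(P_{i}\). If \(y \notin S_{j}\), then \(g(y^{j})=0\), so \(y^{j}\) and \(y^{\{i,j\}}\) both belong to \(S_{i} \setminus R_{i}\). By tightness, \(|Y_{i} \setminus S_{j}| \leq |Y_{i}|/5\). Further, \(g\) vanishes on exactly half of \(S_{j} \setminus R_{j}\), so \(|(Y_{i} \cap S_{j}) \setminus Y_{j}| \leq |Y_{j}|/5\). Thus \(|Y_{i} \setminus Y_{j}| \leq \tfrac{2}{5}|Y_{i}|\). A subcube containing more than half of the subcube \(Y_{i}\) contains all of it, and (\ref{eq:rigid}) follows. Applying (\ref{eq:rigid}) to \(1-g\) gives
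\begin{equation}
\label{eq:rigiddual}
j \in A_{i},\ |R_{j}| \leq |R_{i}| \quad \Longrightarrow \quad X_{j} = X_{i}.
\end{equation}

Now suppose that \(Q_{i} = Q_{j}\) and \(P_{i} = P_{k}\), where \(j,k \in V \setminus \{i\}\). Then \(j \in B_{i}\) and \(i \in B_{j}\), so (\ref{eq:rigid}) gives \(Y_{i} = Y_{j}\), whichever of \(R_{i},R_{j}\) is larger. In the same way, \(X_{i} = X_{k}\). In particular, \(|R_{i}| = |R_{j}| = |R_{k}|\).

Since \(Y_{i} = Y_{j}\) and \(Q_{i} = Q_{j}\), we have \(A_{j} = A_{i}\), and this set contains \(k\). By (\ref{eq:rigiddual}), \(X_{j} = X_{k} = X_{i}\). But \(X_{i}\) and \(X_{j}\) are obtained from \(Y_{i}\) by flipping two different fixed coordinates, a contradiction.
\end{proof}

We also need a comparison between two random models. The method of changing one coordinate at a time is familiar from percolation; see McDiarmid \cite{mcdiarmid}.

\begin{lemma}
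\label{lemma:comparison}
Let \(\mathcal{Q}\) be a family of subcubes of \(\{0,1\}^{O}\), where \(O\) is a finite set. Let \(\Lambda_{l}\ (l \in O)\) be independent, uniformly random subsets of \(\{0,1\}\). Say that \(Q\) is {\em allowed} if \(Q(l) \in \Lambda_{l}\) for each fixed coordinate \(l\) of \(Q\). Then
\[\Prob(\text{some } Q \in \mathcal{Q} \text{ is allowed}) \leq \mu\Big(\bigcup_{Q \in \mathcal{Q}} Q\Big).\]
\end{lemma}
\begin{proof}
Fix all the sets except \(\Lambda_{l}\), and let \(\phi(\Lambda_{l})\) be the indicator of the event in question. Then
\[\phi(\{0,1\}) = \max\{\phi(\{0\}),\phi(\{1\})\},\qquad \phi(\emptyset) \leq \min\{\phi(\{0\}),\phi(\{1\})\}.\]
So replacing \(\Lambda_{l}\) by a uniformly random singleton does not decrease the probability. Once this has been done for every \(l\), the probability equals the right-hand side.
\end{proof}

Say that \(i\) is a {\em \(t\)-data coordinate} of \(g\) if it has a tight frame in which \(|A_{i}|\) and \(|B_{i}|\) both lie in \([t-10\sqrt{t},t+10\sqrt{t}]\). The following lemma is the source of the square root. We adapt the proof of Bollob\'as's inequality by random orderings \cite{katona}, using tightness to deal with pairs of frames that fail the cross-intersection condition.

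\begin{lemma}
\label{lemma:data}
If \(t \geq 400\), then the influences of the \(t\)-data coordinates of a Boolean function \(g\) sum to at most \(1200/\sqrt{t}\).
\end{lemma}
\begin{proof}
Choose a frame as in the definition for each \(t\)-data coordinate. By Lemma \ref{lemma:sharing} and the symmetry between \(g\) and \(1-g\), it suffices to prove that \(\sum_{i \in V}\beta_{i}(g) \leq 600/\sqrt{t}\) for any set \(V\) of \(t\)-data coordinates whose subcubes \(Q_{i}\) are distinct.

Fix \(i \in V\), and let \(O_{i}\) be the set of coordinates outside \(A_{i} \cup B_{i} \cup \{i\}\). Say that two subcubes {\em conflict} at a coordinate if they fix it to opposite values. Let
\[N_{i} = \{j \in V:\ Q_{j} \not\subset Q_{i}, \text{ and } P_{i},Q_{j} \text{ conflict at no coordinate of } A_{i}\},\]
and let \(\mathcal{Q}_{i}\) be the family of projections to \(\{0,1\}^{O_{i}}\) of the subcubes \(Q_{j}\) with \(j \in N_{i}\). We claim that
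\begin{equation}
\label{eq:fewconflicts}
\mu\Big(\bigcup_{Q \in \mathcal{Q}_{i}} Q\Big) \leq \tfrac{1}{5}.
\end{equation}
Let \(j \in N_{i}\), and let \(w\) belong to the projection of \(Q_{j}\). The subcubes \(P_{i}\) and \(Q_{j}\) are disjoint, so they must conflict at \(i\); that is, \(Q_{j}(i) = Q_{i}(i)\). A point \(y \in Q_{j} \setminus Q_{i}\) therefore disagrees with \(Q_{i}\) somewhere in \(B_{i}\). Without leaving \(Q_{j}\), we can alter \(y\) to agree with \(P_{i}\) on \(A_{i}\) and with \(w\) on \(O_{i}\). Then \(g(y)=0\) and \(y^{i} \in P_{i}\), so \(y\) and \(y^{i}\) are two points of \(S_{i}(g) \setminus R_{i}\) projecting to \(w\). Since \(|R_{i}| = 2 \cdot 2^{|O_{i}|}\), tightness gives (\ref{eq:fewconflicts}).

For each coordinate \(l\) and each \(v \in \{0,1\}\), let \(U(l,v)\) be uniform on \([0,1]\), all these variables being independent. Put
\[\alpha_{i} = \max_{l \in A_{i}} U(l,P_{i}(l)),\qquad \tau_{i} = \min_{l \in B_{i} \cup \{i\}} U(l,1-Q_{i}(l)),\]
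and let \(\Lambda_{l} = \{v:\ U(l,1-v) \geq 1/2\}\). Let \(E_{i}\) be the event that
\[\alpha_{i} < \tau_{i},\qquad \tau_{i} \geq 1/2,\qquad \text{and no member of } \mathcal{Q}_{i} \text{ is allowed}.\]

The events \(E_{i}\ (i \in V)\) are pairwise disjoint. To see this, suppose that \(E_{i}\) and \(E_{j}\) both occur, with \(\tau_{i} \leq \tau_{j}\). A conflict between \(P_{i}\) and \(Q_{j}\) at some \(l \in A_{i}\) would give
\[\tau_{j} \leq U(l,P_{i}(l)) \leq \alpha_{i} < \tau_{i},\]
so there is none. As \(\tau_{j} \geq 1/2\), the projection of \(Q_{j}\) to \(\{0,1\}^{O_{i}}\) is allowed, and so \(j \notin N_{i}\). Hence \(Q_{j} \subset Q_{i}\). This forces \(\tau_{j} \leq \tau_{i}\), so we may exchange \(i\) and \(j\) to get \(Q_{i} \subset Q_{j}\). Therefore \(i=j\).

It remains to estimate \(\Prob(E_{i})\). The last condition in the definition of \(E_{i}\) involves only coordinates in \(O_{i}\), so it is independent of the other two. By (\ref{eq:fewconflicts}) and Lemma \ref{lemma:comparison}, it has probability at least \(4/5\). Writing \(a = |A_{i}|\) and \(a' = |B_{i}|\), we obtain
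\begin{align*}
\Prob(E_{i}) &\geq \tfrac{4}{5}\int_{1/2}^{1} (a'+1)p^{a}(1-p)^{a'}\,dp\\
&= \tfrac{2}{5}(a'+1)\mu(R_{i})\int_{0}^{1}(1+u)^{a}(1-u)^{a'}\,du.
\end{align*}
Here \(t/2 \leq a' \leq 3t/2\) and \(|a-a'| \leq 20\sqrt{t}\). For \(0 \leq u \leq 1/(50\sqrt{t})\), the last integrand is
\[(1-u^{2})^{a'}(1+u)^{a-a'} \geq 1-a'u^{2}-|a-a'|u \geq \tfrac{1}{2}.\]
Consequently,
\[\Prob(E_{i}) \geq \frac{\sqrt{t}}{500}\mu(R_{i}) \geq \frac{\sqrt{t}}{600}\beta_{i}(g).\]
Summing over \(i \in V\) completes the proof.
\end{proof}

We are now in a position to bound the total contribution of the small influences.

\begin{theorem}
\label{thm:influences}
There is an absolute constant \(c_{1}\) with the following property. If \(b \geq 1\), \(K \geq 2\) and \(f:\{0,1\}^{n} \to \{0,1\}\) has \(\bs(f) \leq b\), then
\[\sum_{i:\ \beta_{i} \leq 2^{K}4^{-b}} \beta_{i} \leq c_{1}\frac{K^{3/2}}{\sqrt{b}}.\]
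\end{theorem}
\begin{proof}
Let \(L\) be the set of relevant coordinates with \(\beta_{i} \leq 2^{K}4^{-b}\). Put \(M = \lceil 10K/\epsilon \rceil\) and \(t = b/M\). If \(t<400\), then
\[\sum_{i=1}^{n}\beta_{i} \leq s(f) \leq b \leq (400M)^{3/2}/\sqrt{b},\]
which suffices. So assume that \(t \geq 400\).

Fix \(i \in L\). Choose \(x \in S_{i}\) uniformly at random, and label the points \(x,x^{i}\) as \(x^{+},x^{-}\) so that \(f(x^{+})=1\) and \(f(x^{-})=0\). Define the non-negative random variables
\[\rho^{\pm} = b-|\Sens(x^{\pm})|,\qquad \omega = |\Sens(x^{+}) \cap \Sens(x^{-})|-1.\]
By (\ref{eq:exit}), \(h_{S_{i}}(x) = 2b-2-\rho^{+}-\rho^{-}-2\omega\). On the other hand,
\[\E h_{S_{i}}(x) = \log_{2}(1/\beta_{i})+\exc(S_{i}) \geq 2b-K+\exc(S_{i}).\]
Hence
\begin{equation}
\label{eq:budget}
\exc(S_{i})+\E(\rho^{+}+\rho^{-}+2\omega)+2 \leq K.
\end{equation}

Independently of \(x\), partition \([n] \setminus \{i\}\) into \(J_{1},\ldots,J_{M}\) by placing each coordinate in an independent, uniformly random class. Let \(J = J_{1} \cup \{i\}\). Let \(g:\{0,1\}^{J} \to \{0,1\}\) be the restriction of \(f\) in which the coordinates outside \(J\) take their values in \(x\). Thus \(S_{i}(g) = S_{i}(x,J)\). Put
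\[A = J_{1} \cap \Sens(x^{+}),\qquad B = J_{1} \cap \Sens(x^{-}).\]
We bound the probabilities of four bad events.

\begin{enumerate}
\item {\em The excess of \(S_{i}(g)\) is greater than \(\epsilon\).} The set \(S_{i}(g) = S_{i}(x,J_{1}) \times \{0,1\}\) has the same excess as \(S_{i}(x,J_{1})\). By Lemma \ref{lemma:sections}, (\ref{eq:budget}) and the symmetry between the classes, this excess has expectation at most \(K/M\). So the event has probability at most \(K/(\epsilon M) \leq 0.1\).

\item {\em The excess of \(S_{i}(g)\) is at most \(\epsilon\), but (\ref{eq:typical}) fails for the point \(x_{J}\) of \(S_{i}(g)\).} Given \(J\) and the values of \(x\) outside \(J\), the point \(x_{J}\) is uniform in \(S_{i}(g)\). By Lemma \ref{lemma:pointwise}, the probability is at most \(12\epsilon \leq 0.12\).

\item {\em Either \(A \cap B \neq \emptyset\), or \(J_{1} \setminus A\) contains a sensitive block at \(x^{+}\), or \(J_{1} \setminus B\) contains a sensitive block at \(x^{-}\).} At most \(\rho^{+}\) of the sets \(J_{r} \setminus \Sens(x^{+})\) contain a sensitive block at \(x^{+}\), because blocks from different classes are disjoint from one another and from the \(b-\rho^{+}\) sensitive singletons. The corresponding statement holds at \(x^{-}\). Also, at most \(\omega\) classes meet \(\Sens(x^{+}) \cap \Sens(x^{-})\). By symmetry and (\ref{eq:budget}), the probability is at most \(K/M \leq 0.001\).

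\item {\em One of \(|A|,|B|\) differs from \(t\) by more than \(10\sqrt{t}\).} Given \(x\), the size of \(A\) is binomial with parameters \(b-\rho^{+}-1\) and \(1/M\). Its variance is at most \(t\), and its mean is \(t-(\rho^{+}+1)/M\). So (\ref{eq:budget}) gives
\[\E\big||A|-t\big| \leq \sqrt{t}+K/M \leq 1.1\sqrt{t}.\]
The same is true of \(B\), and by Markov's inequality the probability is at most \(0.22\).
\end{enumerate}

With probability at least \(1/2\), none of these events occurs. In that case, let \(P \subset \{0,1\}^{J}\) be the subcube agreeing with \(x^{+}\) on \(A \cup \{i\}\), and let \(Q\) be the subcube agreeing with \(x^{-}\) on \(B \cup \{i\}\). Since the third event fails, \((P,Q)\) is a frame for \(i\). By (\ref{eq:exit}), \(h_{S_{i}(g)}(x_{J}) = |A|+|B|\), so (\ref{eq:typical}) says that the frame is tight. We conclude that
\begin{equation}
\label{eq:oftendata}
\Prob(i \text{ is a } t\text{-data coordinate of } g) \geq \tfrac{1}{2}.
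\end{equation}

To sum over \(i\), we pass to a random restriction which does not depend on \(i\). Form \(J \subset [n]\) by including each coordinate independently with probability \(1/M\). Choose \(z \in \{0,1\}^{[n] \setminus J}\) uniformly, and let \(f_{z}\) be the resulting restriction of \(f\). Conditioned on \(i \in J\), the set \(J\) has the same distribution as before. For a fixed \(J\) containing \(i\), a uniform point of \(S_{i}\) agrees with \(z\) outside \(J\) with probability \(2^{|J|-n}\beta_{i}(f_{z})/\beta_{i}\). Therefore, if \(V(f_{z}) \subset J\) denotes the set of \(t\)-data coordinates of \(f_{z}\), then (\ref{eq:oftendata}) and Lemma \ref{lemma:data} give
\[\frac{1}{2M}\sum_{i \in L}\beta_{i} \leq \E\sum_{i \in V(f_{z})}\beta_{i}(f_{z}) \leq \frac{1200}{\sqrt{t}}.\]
Thus \(\sum_{i \in L}\beta_{i} \leq 2400M^{3/2}/\sqrt{b}\). As \(M = O(K)\), the theorem follows.
\end{proof}

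Our first main result follows by grouping the coordinates according to their influence.

\begin{theorem}
\label{thm:bs}
There is an absolute constant \(c_{2}\) such that for every \(b \geq 1\), every Boolean function with \(\bs(f) \leq b\) satisfies
\[\rel(f) \leq c_{2}\frac{4^{b}}{\sqrt{b}}.\]
\end{theorem}
\begin{proof}
We saw in the Introduction that each relevant coordinate has \(4^{b}\beta_{i} \geq 4\). For an integer \(K \geq 2\), Theorem \ref{thm:influences} shows that at most \(c_{1}K^{3/2}2^{1-K}4^{b}/\sqrt{b}\) coordinates have \(2^{K-1} < 4^{b}\beta_{i} \leq 2^{K}\). The series \(\sum_{K}K^{3/2}2^{1-K}\) converges.
\end{proof}

We turn to monotone functions of small degree. We use the standard fact (see \cite{ns}) that a non-zero multilinear polynomial \(q\) satisfies
\begin{equation}
\label{eq:support}
\mu(\{x:\ q(x) \neq 0\}) \geq 2^{-\deg q}.
\end{equation}
Applied to a partial derivative, this shows that every relevant coordinate of a Boolean function of degree at most \(d\) has influence at least \(2^{1-d}\).

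A set \(S \subset \{0,1\}^{n}\) is {\em convex} if \(x \subset y \subset z\) and \(x,z \in S\) imply \(y \in S\). In the spirit of Lubell's proof of Sperner's theorem \cite{lubell}, let \(\lambda(S)\) be the probability that a uniformly random maximal chain meets \(S\). Fix an integer \(d \geq 1\), and put
\[\theta = 2^{-d}\sqrt{d/2}.\]

\begin{lemma}
\label{lemma:chain}
If \(S\) is a non-empty convex set whose indicator function has degree at most \(d\), then
\[\lambda(S) \geq \theta\sqrt{2^{d}\mu(S)}.\]
\end{lemma}
\begin{proof}
Write \(p = \mu(S)\); we must show that \(\lambda(S)^{2} \geq dp/2^{d+1}\). A point taken from the random chain at an independent, binomially distributed level is uniform in the cube, so \(\lambda(S) \geq p\). This suffices if \(p \geq 2^{-d/2}\), since \(2^{-d/2} \geq d/2^{d+1}\).

Suppose then that \(p<2^{-d/2}\). Discarding irrelevant coordinates changes neither \(p\) nor \(\lambda(S)\), so assume that \(S \subset \{0,1\}^{m}\) and that its indicator depends on all \(m\) coordinates. Let \(I = |\partial S|/2^{m-1}\) be the sum of their influences. Then \(m \leq 2^{d-1}I\), and (\ref{eq:iso}) gives \(I \geq dp\).

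An edge between levels \(r\) and \(r+1\) lies on the random chain with probability
\[\frac{1}{m\binom{m-1}{r}} \geq \frac{1}{2^{m-1}\sqrt{m}}.\]
By convexity, a chain contains at most two edges of \(\partial S\), and it contains none if it misses \(S\). Hence
\[2\lambda(S) \geq \frac{I}{\sqrt{m}} \geq \sqrt{\frac{I}{2^{d-1}}} \geq \sqrt{\frac{dp}{2^{d-1}}}.\qedhere\]
\end{proof}

To use this, we must limit the number of pivotal sets that one chain can meet. Define the {\em width} of \(L \subset [n]\) to be \(\max_{x}|\Sens(x) \cap L|\). We lower the width by deleting a maximal family of disjoint sets, a device used for monomials in \cite{chs}.

\begin{lemma}
\label{lemma:width}
Let \(f\) be monotone with \(\deg(f) \leq d\), and let \(k,t\) be positive integers. Suppose that \(L \subset [n]\) has width at most \(t\), and that \(\beta_{i} \leq 2^{k+1-d}\) for all \(i \in L\). Then by deleting at most
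\[t^{3}2^{k+1-t/2}/\theta\]
coordinates from \(L\), we can make its width at most \(t-1\).
\end{lemma}
\begin{proof}
Say that distinct coordinates \(i,j\) {\em interact} if some monomial of \(f\) contains both. By monotonicity, the partial derivative of \(f\) in direction \(i\) is the indicator of \(S_{i}\). If \(i\) and \(j\) interact, then the mixed derivative in directions \(i,j\) is a non-zero polynomial of degree at most \(d-2\). It is non-zero at \(x\) precisely when exactly one of \(x,x^{j}\) lies in \(S_{i}\), so (\ref{eq:support}) gives
\[\mu(\{x \in S_{i}:\ x^{j} \notin S_{i}\}) \geq 2^{1-d}.\]
Let \(i \in L\). By (\ref{eq:exit}), each \(x \in S_{i}\) has \(x^{j} \notin S_{i}\) for at most \(2(t-1)\) coordinates \(j \in L\). So the number of members of \(L\) which interact with \(i\) is at most
\begin{equation}
\label{eq:interactions}
2(t-1)\beta_{i}/2^{1-d} \leq (t-1)2^{k+1}.
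\end{equation}

Let \(\mathcal{T}\) be a maximal family of pairwise disjoint \(t\)-element subsets of \(L\), each contained in \(\Sens(x)\) for some \(x\). Deleting their union leaves a set of width at most \(t-1\), so it remains to bound \(|\mathcal{T}|\). For \(T \in \mathcal{T}\), put
\[S_{T} = \{x:\ f(x \cup T)=1,\ f(x \setminus T)=0\}.\]
This set is convex, and its indicator \(f(x \cup T)-f(x \setminus T)\) has degree at most \(d\).

If \(T \subset \Sens(x)\), then fixing the coordinates outside \(T\) as in \(x\) turns \(f\) into the AND or the OR of the variables in \(T\), again by monotonicity. Both have degree \(t\). The coefficient of \(\prod_{i \in T}x_{i}\) in \(f\) is therefore a non-zero polynomial in the other variables, of degree at most \(d-t\). At any point where it is non-zero, the restriction of \(f\) to \(T\) is non-constant, and the point lies in \(S_{T}\). By (\ref{eq:support}), \(\mu(S_{T}) \geq 2^{t-d}\), so Lemma \ref{lemma:chain} gives
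\begin{equation}
\label{eq:cell}
\lambda(S_{T}) \geq 2^{t/2}\theta.
\end{equation}

Suppose that \(T,T' \in \mathcal{T}\) are distinct, and that no member of \(T\) interacts with a member of \(T'\). Then no chain meets both \(S_{T}\) and \(S_{T'}\). Indeed, no monomial of \(f\) meets both \(T\) and \(T'\), so membership of \(S_{T}\) and of \(S_{T'}\) does not depend on the coordinates in \(T \cup T'\). If \(x \in S_{T}\), \(x' \in S_{T'}\) and, say, \(x \subset x'\), then
\[f((x \cup T) \setminus T') = 1,\qquad f((x' \cup T) \setminus T') = 0,\]
contrary to monotonicity.

By (\ref{eq:interactions}), each member of \(\mathcal{T}\) interacts with fewer than \(t^{2}2^{k+1}\) others. A greedy colouring thus splits \(\mathcal{T}\) into at most \(t^{2}2^{k+1}\) classes, with no interactions between distinct members of a class. Within a class, the numbers \(\lambda(S_{T})\) sum to at most \(1\). By (\ref{eq:cell}), \(|\mathcal{T}| \leq t^{2}2^{k+1-t/2}/\theta\), as required.
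\end{proof}

This leads to our second main result.

\begin{theorem}
\label{thm:degree}
There is an absolute constant \(c_{3}\) such that for every integer \(d \geq 1\), every monotone Boolean function with \(\deg(f) \leq d\) satisfies
\[\rel(f) \leq c_{3}\frac{2^{d}}{\sqrt{d}}.\]
\end{theorem}
\begin{proof}
We may assume that \(f\) is non-constant. The relevant coordinates are partitioned by the sets
\[L_{k} = \{i:\ 2^{k-d} \leq \beta_{i} < 2^{k+1-d}\}\qquad (k=1,2,\ldots).\]
Repeated use of Lemma \ref{lemma:width} gives a set \(L_{k}' \subset L_{k}\) of width at most \(4k\), with
\[\theta|L_{k} \setminus L_{k}'| \leq \sum_{t>4k}t^{3}2^{k+1-t/2} = O(k^{3}2^{-k}).\]

Consider a maximal chain. Let \(u\) be its last point with \(f(u)=0\), and let \(v\) be the next point. Suppose that some point \(x\) of the chain lies in \(S_{i}\). If \(x \subset u\), then \(f(u \cup \{i\}) \geq f(x \cup \{i\}) = 1\), so \(i \in \Sens(u)\). If \(x \supset v\), then similarly \(i \in \Sens(v)\). Hence the chain meets \(S_{i}\) for at most \(8k\) coordinates \(i \in L_{k}'\). Each \(S_{i}\) is convex and has an indicator of degree less than \(d\), so by Lemma \ref{lemma:chain},
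\[2^{k/2}\theta|L_{k}'| \leq \sum_{i \in L_{k}'}\lambda(S_{i}) \leq 8k.\]
Altogether,
\[\theta \rel(f) \leq \sum_{k \geq 1}\left(8k2^{-k/2}+O(k^{3}2^{-k})\right) = O(1).\qedhere\]
\end{proof}

Together with Wegener's construction, the two theorems determine the following minima up to an additive constant.

\begin{corollary}
\label{corr:minima}
The least block sensitivity of a Boolean function with exactly \(n\) relevant variables is
\[\tfrac{1}{2}\log_{2}n+\tfrac{1}{4}\log_{2}\log_{2}n+O(1).\]
The same formula holds for certificate complexity, and for the sensitivity of monotone functions. The least degree and the least decision tree depth of a monotone Boolean function with exactly \(n\) relevant variables are both
\[\log_{2}n+\tfrac{1}{2}\log_{2}\log_{2}n+O(1).\]
\end{corollary}
\begin{proof}
The lower bounds follow from Theorems \ref{thm:bs} and \ref{thm:degree} and from (\ref{eq:measures}). For the upper bounds, let \(n\) be large, and let \(k\) be the least even integer with \(\rel(W_{k}) \geq n\). Then \(k = \log_{2}n+\tfrac{1}{2}\log_{2}\log_{2}n+O(1)\). Setting all but \(n-k\) data bits of \(W_{k}\) to zero leaves a monotone function with exactly \(n\) relevant variables. Restriction increases neither \(C\) nor \(\DT\), so (\ref{eq:wegener}) and (\ref{eq:measures}) finish the proof.
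\end{proof}

\begin{remark}
\label{remark:parity}
The bound in Theorem \ref{thm:influences} must grow at least linearly with \(K\). Replace each data bit of \(W_{2m}\) by the parity of its own \(r\) new variables. The resulting function has certificate complexity at most \(b = m+r\). Each new variable has influence \(4^{-m} = 2^{K}4^{-b}\), where \(K=2r\), and these influences sum to
\[r\binom{2m}{m}4^{-m} \geq \frac{K}{4\sqrt{m}} \geq \frac{K}{4\sqrt{b}}.\]
Taking \(m=1\) shows that the order \(K^{3/2}/\sqrt{b}\) is attained when \(K = 2b-2\).
\end{remark}

\section{Conclusion and Open Problems}
Let
\begin{align*}
N(b) &= \max\{\rel(f):\ \bs(f) \leq b\},\\
N'(d) &= \max\{\rel(f):\ f \text{ is monotone},\ \deg(f) \leq d\}.
\end{align*}
We have proved that \(N(b) = \Theta(4^{b}/\sqrt{b})\) and \(N'(d) = \Theta(2^{d}/\sqrt{d})\). Our constants are far from those given by \(W_{k}\), and the one in Theorem \ref{thm:bs} depends on the constant \(c_{0}\) of Theorem \ref{thm:ellis}. We expect that both problems have an asymptotic answer.

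\begin{conjecture}
The sequences \(N(b)\sqrt{b}/4^{b}\) and \(N'(d)\sqrt{d}/2^{d}\) converge.
\end{conjecture}

By (\ref{eq:wegener}), the limits would be at least \(1/(4\sqrt{\pi})\) and \(1/\sqrt{2\pi}\) respectively. We do not know whether either value can be exceeded.

The proof of Theorem \ref{thm:influences} loses one factor of \(K\) because few coordinates survive the restriction, and a further \(\sqrt{K}\) because the certificates become shorter. The example in Remark \ref{remark:parity} accounts only for the first loss when \(K \leq b\), and we believe that the second can be avoided in that range.

\begin{conjecture}
If \(\bs(f) \leq b\) and \(2 \leq K \leq b\), then the influences of \(f\) which are at most \(2^{K}4^{-b}\) have sum \(O(K/\sqrt{b})\).
\end{conjecture}

Finally, one can impose separate bounds \(b_{0}\) and \(b_{1}\) on the number of disjoint sensitive blocks at the zeros and at the ones of \(f\). Lemma \ref{lemma:data} relies on the two subcubes of a frame having nearly the same dimension. We leave open the order of the largest possible \(\rel(f)\) when \(b_{0}\) and \(b_{1}\) are far apart.

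\begin{thebibliography}{99}
\bibitem{av} A. Ambainis and J. Vihrovs, Size of sets with small sensitivity: a generalization of Simon's lemma, arXiv:1406.0073.
\bibitem{bollobas} B. Bollob\'as, On generalized graphs, {\em Acta Math. Acad. Sci. Hungar.} 16 (1965), 447--452.
\bibitem{chs} J. Chiarelli, P. Hatami and M. Saks, An asymptotically tight bound on the number of relevant variables in a bounded degree Boolean function, {\em Combinatorica} 40 (2020), 237--244.
\bibitem{ellis} D. Ellis, Almost isoperimetric subsets of the discrete cube, {\em Combin. Probab. Comput.} 20 (2011), 363--380.
\bibitem{ekl} D. Ellis, N. Keller and N. Lifshitz, On the structure of subsets of the discrete cube with small edge boundary, {\em Discrete Analysis} 2018:9.
\bibitem{gss} J. Gilmer, M. Saks and S. Srinivasan, Composition limits and separating examples for some Boolean function complexity measures, {\em Combinatorica} 36 (2016), 265--311.
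\bibitem{harper} L. H. Harper, Optimal assignments of numbers to vertices, {\em J. Soc. Indust. Appl. Math.} 12 (1964), 131--135.
\bibitem{hart} S. Hart, A note on the edges of the \(n\)-cube, {\em Discrete Math.} 14 (1976), 157--163.
\bibitem{katona} G. O. H. Katona, Solution of a problem of A. Ehrenfeucht and J. Mycielski, {\em J. Combin. Theory Ser. A} 17 (1974), 265--266.
\bibitem{kl} P. Keevash and E. Long, A stability result for the cube edge isoperimetric inequality, {\em J. Combin. Theory Ser. A} 155 (2018), 360--375.
\bibitem{lubell} D. Lubell, A short proof of Sperner's lemma, {\em J. Combin. Theory} 1 (1966), 299.
\bibitem{mcdiarmid} C. McDiarmid, General percolation and random graphs, {\em Adv. Appl. Probab.} 13 (1981), 40--60.
\bibitem{nisan} N. Nisan, CREW PRAMs and decision trees, {\em SIAM J. Comput.} 20 (1991), 999--1007.
\bibitem{ns} N. Nisan and M. Szegedy, On the degree of Boolean functions as real polynomials, {\em Comput. Complexity} 4 (1994), 301--313.
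\bibitem{pv} K. Pr\=usis and J. Vihrovs, Boolean functions with minimal spectral sensitivity, arXiv:2412.16088.
\bibitem{simon} H.-U. Simon, A tight \(\Omega(\log\log n)\)-bound on the time for parallel RAM's to compute nondegenerated Boolean functions, in {\em Foundations of Computation Theory}, Lecture Notes in Comput. Sci. 158, Springer, 1983, 439--444.
\bibitem{tuza} Zs. Tuza, Critical hypergraphs and intersecting set-pair systems, {\em J. Combin. Theory Ser. B} 39 (1985), 134--145.
\bibitem{wegener} I. Wegener, The critical complexity of all (monotone) Boolean functions and monotone graph properties, {\em Information and Control} 67 (1985), 212--222.
\bibitem{wellens} J. Wellens, Relationships between the number of inputs and other complexity measures of Boolean functions, {\em Discrete Analysis} (2022), doi:10.19086/da.57741; arXiv:2005.00566.
\end{thebibliography}

\end{document}
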